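# Sampling errors are averages of random signs: a short proof of the Breslow–Wellner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breslow and Wellner proved a Donsker theorem for the inverse probability weighted empirical process under two-phase sampling, and deduced the asymptotic expansion of semiparametric weighted likelihood estimators. We give an elementary proof at full strength. Under both Bernoulli sampling and stratified sampling without replacement, the centred weights are a constant times the conditional expectations of independent fair signs. This follows from the formula for the mean of a uniform order statistic. The triangle inequality then bounds the two-phase empirical process by the complete-data process.

## 1. Previous proofs and what is new

The theorem is due to Breslow and Wellner [2]. Its difficulty is the uniform control of an empirical process whose weights are dependent, because units are drawn without replacement. Three approaches are available.

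1. **The bootstrap.** The proof in [2] applies the exchangeably weighted bootstrap theorem of Præstgaard and Wellner [10] in each stratum. It also needs a representation of stratified samples, Donsker theorems within strata, and a passage from conditional to joint convergence. Bernoulli sampling is treated separately, by a permanence theorem for Donsker classes. Saegusa and Wellner [11] extend this approach.

2. **A general maximal inequality.** Han and Wellner [7] proposed bounding the weighted process by the unweighted one, with finite-dimensional convergence checked separately. Popov [9] showed that their inequality fails in its stated generality. He proved it for countable classes under a subgaussian condition that covers the designs considered here. That route uses negative association and the Bednorz–Latała theorem on Bernoulli processes [1].

3. **Conditioning on the labels.** If selection depends on the data only through the stratum labels, then the observations are independent given the labels and the selection. This device is standard in covariate-adaptive randomization [4, 15]. Related conditioning appears in [5] and in the first step of [9]. It does not directly cover sample sizes chosen from other phase-one data, and Bernoulli sampling needs a further argument.

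We follow the plan of the second approach, but replace its machinery by one identity (Lemma 1):

$$
\frac{\xi_i}{\pi_i}-1=\frac2\sigma\,E[\varepsilon_i\mid\text{data},\xi].
$$

Here $\xi_i$ are the selection indicators, $\pi_i\ge\sigma$ are the selection probabilities, and $\varepsilon_i$ are independent fair signs, independent of the data.

What is new is this identity, with a single short derivation for both designs and all sampling fractions, and the resulting proof of the theorem. The proof uses no bootstrap theorem, multiplier or contraction inequality, chaining, permanence theorem, or within-stratum Donsker theorem. Its only central limit theorem is the i.i.d. one. It allows uncountable classes, needs no envelope condition, and lets the sample sizes depend arbitrarily on the data.

Several ideas are borrowed. Comparing sampling schemes through conditional expectation goes back to Hoeffding [8]. For a sample of exactly half of one population, Tolstikhin, Zhivotovskiy and Blanchard [12] obtained an identity of this kind by a combinatorial calculation. The coupling in Lemma 3 is Hájek's [6]. The symmetrization step in Lemma 2 and the final linearization are standard [13, 14]. All of these steps are written out below.

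## 2. The theorem

### Designs

Let $W_i=(X_i,V_i)$, $i\le N$, be i.i.d. with $X_i\sim P$. Phase one reveals $V_i$. Phase two reveals $X_i$ when $\xi_i=1$. There are two designs.

**(B) Bernoulli sampling.** Given $\mathcal D=\sigma(W_1,\dots,W_N)$, the $\xi_i$ are independent Bernoulli variables with means $\pi_i=\pi_0(V_i)\ge\sigma>0$.

**(S) Stratified sampling without replacement.** Unit $i$ has a label $S_i=S(V_i)\in\{1,\dots,J\}$. Stratum $j$ has probability $\nu_j>0$ and contains $N_j$ units. The sample sizes $n_j\le N_j$ are any random integers such that $n_j/N_j\to p_j\in(0,1]$ in probability. Given $\mathcal D=\sigma(W_1,\dots,W_N,n_1,\dots,n_J)$, a uniformly random subset of size $n_j$ is selected from stratum $j$, independently across strata. We put $\pi_i=n_j/N_j$ when $S_i=j$.

Write $w_i=\xi_i/\pi_i$ and

$$
\mathbb G_Nf=\frac1{\sqrt N}\sum_i\{f(X_i)-Pf\},\qquad
\mathbb G_N^\pi f=\frac1{\sqrt N}\sum_i\{w_if(X_i)-Pf\}.
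$$

For a scalar or vector function $f$ in $L_2(P)$, define

$$
\Gamma(f)=\operatorname{Var}f(X)+
\begin{cases}
E\left[\dfrac{1-\pi_0(V)}{\pi_0(V)}\,f(X)f(X)^\top\right]&\text{under (B)},\\[3mm]
\displaystyle\sum_j\nu_j\frac{1-p_j}{p_j}\operatorname{Var}\{f(X)\mid S=j\}&\text{under (S)}.
\end{cases}
$$

We write $\|Z\|_{\mathcal G}=\sup_{g\in\mathcal G}|Z(g)|$. Outer expectation $E^*$, weak convergence $\rightsquigarrow$, and the symbols $o_P$ and $O_P$ are understood as in [14], on the sample space of $(W_i,\xi_i)_{i\le N}$.

### Model

Let $\vartheta=(\theta,\eta)$ range over a subset of a normed space, with $\theta\in\mathbb R^d$ and $P=P_{\vartheta_0}$. Let $\dot\ell_\vartheta$ be the score for $\theta$. Let $B_\vartheta$ be the score operator for $\eta$, acting on directions $h\in\mathcal H$. A subscript $0$ denotes evaluation at $\vartheta_0$.

Collect the scores into one family $\psi_\vartheta=(\dot\ell_\vartheta,(B_\vartheta h)_{h\in\mathcal H})$, indexed by $T=\{1,\dots,d\}\sqcup\mathcal H$. Put

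$$
\Psi(\vartheta)=\big(P\dot\ell_\vartheta,\ (PB_\vartheta h-P_\vartheta B_\vartheta h)_{h\in\mathcal H}\big)\in\ell^\infty(T),
$$

so that $\Psi(\vartheta_0)=0$. Replacing $P$ by $N^{-1}\sum_iw_i\delta_{X_i}$ gives the weighted likelihood equations $\Psi_N^\pi(\vartheta)=0$, where

$$
\Psi_N^\pi(\vartheta)=\Psi(\vartheta)+N^{-1/2}\,\mathbb G_N^\pi\psi_\vartheta. \tag{1}
$$

Under (B) we take $\sup_t|P\psi_{0,t}|<\infty$. This is implicit in [2]: otherwise $\Psi_N^\pi(\vartheta_0)\notin\ell^\infty(T)$ whenever $\sum_iw_i\ne N$, by (6) below.

The assumptions are those of [2].

- **A1.** For $\vartheta$ near $\vartheta_0$, all the functions $\psi_{\vartheta,t}$ lie in one $P$-Donsker class $\mathcal F$.
- **A2.** $\sup_tP(\psi_{\vartheta,t}-\psi_{0,t})^2\to0$ as $\vartheta\to\vartheta_0$.
- **A3.** $\Psi$ has a Fréchet derivative $\dot\Psi_0$ at $\vartheta_0$ that is continuously invertible on its range.
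- **A4.** The weighted likelihood estimator $\hat\vartheta$ is consistent, and $\|\Psi_N^\pi(\hat\vartheta)\|=o_P(N^{-1/2})$.
- **A5.** The information operator $B_0^*B_0$ is continuously invertible, and $\dot\Psi_0$ has the block form of [13, (25.91)]:

$$
\begin{aligned}
-\dot\Psi_0(u,\mu)_1&=P[\dot\ell_0\dot\ell_0^\top]\,u+\int B_0^*\dot\ell_0\,d\mu,\\
-\dot\Psi_0(u,\mu)_2(h)&=P[(B_0h)\dot\ell_0^\top]\,u+\int B_0^*B_0h\,d\mu.
\end{aligned}
$$

As in [2], A5 refers to the complete-data setting of [13, §25.12]. There the coordinates of $h^*=(B_0^*B_0)^{-1}B_0^*\dot\ell_0$ lie in the linear span of $\mathcal H$. The efficient score $\ell^*=\dot\ell_0-B_0h^*$ has mean zero, and the efficient information $\tilde I_0=P[\ell^*\dot\ell_0^\top]$ is nonsingular. The efficient influence function $\tilde\ell_0=\tilde I_0^{-1}\ell^*$ has variance $\tilde I_0^{-1}$.

**Theorem (Breslow–Wellner).** *Under either design the following hold.*

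**(a)** *Let $\mathcal F$ be any $P$-Donsker class, with $\|P\|_{\mathcal F}<\infty$ in case (B). Then $\mathbb G_N^\pi\rightsquigarrow\mathbb G^\pi$ in $\ell^\infty(\mathcal F)$, where $\mathbb G^\pi$ is the tight centred Gaussian process with covariances given by $\Gamma$. Under (S), it is a version of*

$$
\mathbb G+\sum_j\sqrt{\nu_j(1-p_j)/p_j}\;\mathbb G_j,
$$

*where $\mathbb G,\mathbb G_1,\dots,\mathbb G_J$ are independent Brownian bridges for $P$ and for the laws of $X$ given $S=j$.*

**(b)** *Under A1–A4,*

$$
\sqrt N\,\dot\Psi_0(\hat\vartheta-\vartheta_0)=-\mathbb G_N^\pi\psi_0+o_P(1)\quad\text{in }\ell^\infty(T), \tag{2}
$$

*and $\sqrt N(\hat\vartheta-\vartheta_0)\rightsquigarrow-\dot\Psi_0^{-1}\mathbb G^\pi\psi_0$.*

**(c)** *Under A1–A5,*

$$
\sqrt N(\hat\theta-\theta_0)=\frac1{\sqrt N}\sum_i\frac{\xi_i}{\pi_i}\tilde\ell_0(X_i)+o_P(1), \tag{3}
$$

*and $\sqrt N(\hat\theta-\theta_0)\rightsquigarrow\mathcal N(0,\Gamma(\tilde\ell_0))$.*

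In (b), as usual, $\dot\Psi_0^{-1}$ is extended by continuity to the closure of the range, with values in the completed parameter space. Expansion (3) is what [2] calls its principal result.

### Textbook facts used

Beyond elementary probability we use two facts. Neither involves sampling or weights.

**(F1)** [14, Lemma 2.3.11 and Corollary 2.3.12]. A $P$-Donsker class $\mathcal F$ is totally bounded for $\rho(f,g)=\{\operatorname{Var}_P(f-g)\}^{1/2}$, and

$$
\lim_{\delta\downarrow0}\limsup_NE^*\sup_{\rho(f,g)<\delta}|\mathbb G_N(f-g)|=0.
$$

Taking a finite net shows that also $\limsup_NE^*\|\mathbb G_N\|_{\mathcal F}<\infty$.

**(F2)** [14, Theorems 1.5.4 and 1.5.7]. Consider processes with bounded paths on a totally bounded semimetric space. If their finite-dimensional distributions converge and they are asymptotically uniformly equicontinuous in outer probability, then they converge weakly in $\ell^\infty$ to a tight limit.

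## 3. Three lemmas

Under (S), put $\sigma=\frac12\min_jp_j$, and replace $n_j$ by $N_j$ whenever $n_j<\sigma N_j$. This changes the design only on an event whose probability tends to zero. We may therefore assume $\pi_i\ge\sigma$ in both designs. Under (S), the numbers $w_i-1$ then sum to zero in every stratum.

Realize both designs with i.i.d. uniform variables $U_i$ on $[0,1]$, independent of $\mathcal D$:

- under (B), select unit $i$ if $U_i\le\pi_i$;
- under (S), select the $n_j$ units of stratum $j$ with the smallest $U_i$.

Auxiliary variables will be used only to compute with measurable quantities, so they do not affect outer expectations.

**Lemma 1 (random signs).** *There are independent fair signs $\varepsilon_1,\dots,\varepsilon_N$, independent of $\mathcal D$, such that*

$$
w_i-1=\frac2\sigma\,E[\varepsilon_i\mid\mathcal D,\xi]\qquad(i\le N).
$$

*Proof.* We first show that

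$$
\xi_i-\pi_i=\kappa_i\,E[1-2U_i\mid\mathcal D,\xi] \tag{4}
$$

for some $\mathcal D$-measurable $\kappa_i\in[1,2]$.

Under (B), the conditional mean of $U_i$ is $\pi_i/2$ if $\xi_i=1$ and $(1+\pi_i)/2$ if $\xi_i=0$. So (4) holds with $\kappa_i=1$.

Under (S), suppose that $n$ of the $m$ units in the stratum of $i$ are selected. The rank of $U_i$ in its stratum is conditionally uniform on $\{1,\dots,n\}$ if $\xi_i=1$, and on $\{n+1,\dots,m\}$ if $\xi_i=0$. Ranks are independent of order statistics, and the $r$th order statistic has mean $r/(m+1)$. Hence

$$
E[1-2U_i\mid\mathcal D,\xi]=1-\frac{n+1+m(1-\xi_i)}{m+1}=\frac m{m+1}\Big(\xi_i-\frac nm\Big).
$$

So (4) holds with $\kappa_i=1+1/m$.

Now, given $\mathcal D$ and all the $U_i$, draw independent signs $\varepsilon_i$ with means

$$
\frac{\sigma\kappa_i}{2\pi_i}(1-2U_i)\in[-1,1].
$$

Given $\mathcal D$ alone, the pairs $(U_i,\varepsilon_i)$ are independent and each $\varepsilon_i$ has mean zero. Thus the signs are independent, fair, and independent of $\mathcal D$. By (4), $E[\varepsilon_i\mid\mathcal D,\xi]=\sigma(\xi_i-\pi_i)/(2\pi_i)$. ∎

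**Lemma 2 (comparison).** *For every class $\mathcal G$ of $P$-integrable functions,*

$$
E^*\|\mathbb G_N^\pi\|_{\mathcal G}\le\Big(1+\frac4\sigma\Big)E^*\|\mathbb G_N\|_{\mathcal G}+\sigma^{-1/2}\|P\|_{\mathcal G}. \tag{5}
$$

*Under (S) the last term can be omitted.*

*Proof.* Put $Z_i(g)=N^{-1/2}\{g(X_i)-Pg\}$ and $c_N=N^{-1/2}\sum_i(w_i-1)$. Then

$$
\mathbb G_N^\pi g=\mathbb G_Ng+\sum_i(w_i-1)Z_i(g)+c_NPg. \tag{6}
$$

We have $c_N=0$ under (S) and $Ec_N^2\le1/\sigma$ under (B). It remains to bound the middle term.

Let $M(X_1,\dots,X_N)$ be a measurable majorant of $\|\mathbb G_N\|_{\mathcal G}$ with $EM=E^*\|\mathbb G_N\|_{\mathcal G}$. For $A\subset\{1,\dots,N\}$, obtain $M_A$ from $M$ by integrating out the $X_i$ with $i\notin A$. The $Z_i(g)$ are centred, so integrating $|\sum_iZ_i(g)|\le M$ gives $|\sum_{i\in A}Z_i(g)|\le M_A$ for every $g$.

For a fixed $e\in\{-1,1\}^N$, take $A=\{i:e_i=1\}$ and $R_e=M_A+M_{A^c}$. Then

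$$
\Big\|\sum_ie_iZ_i\Big\|_{\mathcal G}\le R_e,\qquad ER_e=2EM. \tag{7}
$$

By Lemma 1 and the triangle inequality, almost surely

$$
\Big\|\sum_i(w_i-1)Z_i\Big\|_{\mathcal G}\le\frac2\sigma\sum_e\Pr(\varepsilon=e\mid\mathcal D,\xi)\,R_e.
$$

The right side is measurable. Each $R_e$ is $\mathcal D$-measurable and $\varepsilon$ is independent of $\mathcal D$. So the right side has mean $(2/\sigma)\sum_e2^{-N}ER_e=(4/\sigma)EM$. ∎

**Lemma 3 (one function).** *If $f\in L_2(P)$, then $\mathbb G_N^\pi f\rightsquigarrow\mathcal N(0,\Gamma(f))$.*

*Proof.* Under (B) this is the i.i.d. central limit theorem. Under (S), put

$$
r_i=f(X_i)-E[f(X_i)\mid S_i],\qquad\beta_i=1\{U_i\le p_{S_i}\},\qquad\Delta_i=w_i-\beta_i/p_{S_i}.
$$

Since $w_i-1$ sums to zero in each stratum, $\sum_i(w_i-1)f(X_i)=\sum_i(w_i-1)r_i$. Therefore

$$
\mathbb G_N^\pi f=\frac1{\sqrt N}\sum_i\Big\{f(X_i)-Pf+\Big(\frac{\beta_i}{p_{S_i}}-1\Big)r_i\Big\}+\frac1{\sqrt N}\sum_i\Delta_ir_i.
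$$

The terms in braces are i.i.d. and centred, with variance $\Gamma(f)$. It suffices to show that each stratum contributes $o_P(1)$ to the last term. Fix $j$, and let all indices range over stratum $j$.

Given $\mathcal D$, the pairs $(\xi_i,\beta_i)$ are exchangeable. The two samples they describe are nested, so $\sum|\xi_i-\beta_i|=|n_j-\sum\beta_i|$. Since $\sum\beta_i$ is conditionally binomial,

$$
\Pr(\xi_i\ne\beta_i\mid\mathcal D)\le|n_j/N_j-p_j|+N_j^{-1/2}=o_P(1).
$$

Also $|\Delta_i|\le|\xi_i-\beta_i|/\sigma+|N_j/n_j-1/p_j|$. Hence the common value $a=E[\Delta_i^2\mid\mathcal D]$ is $o_P(1)$. The common value $b=E[\Delta_i\Delta_k\mid\mathcal D]$, $i\ne k$, satisfies $|b|\le a$. Thus

$$
E\Big[\Big(\frac1{\sqrt N}\sum\Delta_ir_i\Big)^2\,\Big|\,\mathcal D\Big]=(a-b)\frac{\sum r_i^2}N+b\,\frac{(\sum r_i)^2}N=o_P(1).
$$

Here both fractions are $O_P(1)$, because the $N$ variables $r_i1\{S_i=j\}$ are i.i.d., centred and square integrable. The conditional Chebyshev inequality finishes the proof. ∎

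## 4. Proof of the theorem

For a Donsker class $\mathcal F$, let $\mathcal F_\delta=\{f-g:f,g\in\mathcal F,\ P(f-g)^2<\delta^2\}$. Since $\|P\|_{\mathcal F_\delta}\le\delta$, Lemma 2 and (F1) give

$$
\lim_{\delta\downarrow0}\limsup_NE^*\|\mathbb G_N^\pi\|_{\mathcal F_\delta}=0. \tag{8}
$$

**Part (a).** Under (S), $\mathbb G_N^\pi$ vanishes on constants, so we may centre the functions in $\mathcal F$. Then $\|P\|_{\mathcal F}<\infty$ in both designs, and (F1) shows that $\mathcal F$ is totally bounded in $L_2(P)$. Lemma 3 and the Cramér–Wold device give finite-dimensional convergence, and (8) gives equicontinuity. Apply (F2). The sum of Brownian bridges in the statement has covariances $\Gamma$, so the limit is a version of it.

**Part (b).** We have

$$
\|\mathbb G_N^\pi\psi_0\|=O_P(1),\qquad\|\mathbb G_N^\pi(\psi_{\hat\vartheta}-\psi_0)\|=o_P(1). \tag{9}
$$

The first bound follows from Lemma 2 and (F1). For the second, fix $\delta>0$. By A1, A2 and consistency, all coordinates of $\psi_{\hat\vartheta}-\psi_0$ lie in $\mathcal F_\delta$ with inner probability tending to one. Now use (8).

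By (1), A4 and (9),

$$
\sqrt N\,\Psi(\hat\vartheta)=-\mathbb G_N^\pi\psi_0+o_P(1)=O_P(1).
$$

By A3 there is $c>0$ such that $\|\Psi(\vartheta)\|\ge c\|\vartheta-\vartheta_0\|$ near $\vartheta_0$. Hence $\|\hat\vartheta-\vartheta_0\|=O_P(N^{-1/2})$. Differentiability then gives $\Psi(\hat\vartheta)=\dot\Psi_0(\hat\vartheta-\vartheta_0)+o_P(N^{-1/2})$, which proves (2).

Apply (a) to the class $\{\psi_{0,t}:t\in T\}$. The left side of (2) converges weakly to $-\mathbb G^\pi\psi_0$, which therefore lies in the closure of the range of $\dot\Psi_0$. The continuous mapping theorem gives the limit of $\sqrt N(\hat\vartheta-\vartheta_0)$.

**Part (c).** The second block of (2) is linear in $h$, so it also holds at each coordinate of $h^*$. Subtract these $d$ equations from the first block. The integrals in A5 cancel because $B_0^*B_0h^*=B_0^*\dot\ell_0$. What remains is

$$
\sqrt N\,\tilde I_0(\hat\theta-\theta_0)=\mathbb G_N^\pi\ell^*+o_P(1).
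$$

Multiplying by $\tilde I_0^{-1}$ and using $P\tilde\ell_0=0$ gives (3). Lemma 3 gives the normal limit. ∎

## 5. Complements

The proof is complete. This section records an extension and recovers the results of [2, §6] on estimated weights.

**Arbitrary strata.** Expansions (2) and (3) did not use Lemma 3. Lemmas 1 and 2 hold for any $\mathcal D$-measurable partition of the units, provided $\pi_i\ge\sigma$. So both expansions remain valid when the strata are chosen from the data, their number grows with $N$, and the sampling fractions do not converge.

**Observed sampling fractions.** Suppose units are sampled independently with probability $p_j$ in stratum $j$, but are weighted using the observed fractions $n_j/N_j$. Given the data and the counts $n_j$, the selected sets are independent and uniform. This is an instance of (S), so the asymptotic variance is that of sampling without replacement.

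**Estimated weights.** The argument in [2] for parametrically estimated weights had a gap. It was repaired in [3] under a square-integrable envelope condition, and [11] works with integrable envelopes. The bound (7) shows that no envelope condition is needed.

**Proposition.** *Under either design, suppose $\sup_t|P\psi_{0,t}|<\infty$, and let $\hat w_i$ be random weights with $D_N^2=\sum_i(\hat w_i-w_i)^2=O_P(1)$. Assume A1–A5, with A4 referring to the equations weighted by $\hat w_i$. Then (2) and (3) hold with $\hat w_i$ in place of $w_i$.*

*Proof.* By the Cauchy–Schwarz inequality, the change of weights alters $\mathbb G_N^\pi g$ by at most

$$
D_N\Big\{|Pg|+\Big(\sum_iZ_i(g)^2\Big)^{1/2}\Big\}.
$$

Khintchine's inequality states that $(\sum z_i^2)^{1/2}\le\sqrt3\,2^{-N}\sum_e|\sum e_iz_i|$ for real $z_i$. By (7), the supremum of the expression in braces over a class $\mathcal G$ is therefore at most $\|P\|_{\mathcal G}+\sqrt3\,2^{-N}\sum_eR_e$. This has mean $\|P\|_{\mathcal G}+2\sqrt3\,E^*\|\mathbb G_N\|_{\mathcal G}$.

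Taking $\mathcal G=\{\psi_{0,t}:t\in T\}$ and $\mathcal G=\mathcal F_\delta$ shows that (9) holds for the new weights. The derivation of (2) and (3) used no other property of the weights. ∎

To apply this under (B), let $\hat w_i=\xi_i/\pi_{\hat\alpha}(V_i)$, where $\pi_{\alpha_0}=\pi_0$. Let $s=\dot\pi_0(\xi-\pi_0)/\{\pi_0(1-\pi_0)\}$ be the score for $\alpha$, with $\dot\pi_0=s=0$ on any stratum sampled with certainty. As in [2, §6 and Appendix C], assume that $I_\alpha=E[ss^\top]$ is finite and nonsingular, that

$$
\sqrt N(\hat\alpha-\alpha_0)=I_\alpha^{-1}N^{-1/2}\sum_is_i+o_P(1),
$$

and that for $\alpha$ near $\alpha_0$

$$
\Big|\frac1{\pi_\alpha}-\frac1{\pi_0}+\frac{\dot\pi_0^\top(\alpha-\alpha_0)}{\pi_0^2}\Big|\le L\,|\alpha-\alpha_0|^{1+\zeta},
$$

where $\zeta>0$ and $EL(V)^2<\infty$.

Since $E|\dot\pi_0|^2\le\operatorname{tr}I_\alpha$, we get $D_N^2=O_P(N)\,|\hat\alpha-\alpha_0|^2=O_P(1)$. The proposition and the law of large numbers now give

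$$
\sqrt N(\hat\theta-\theta_0)=\frac1{\sqrt N}\sum_i\{w_i\tilde\ell_0(X_i)-CI_\alpha^{-1}s_i\}+o_P(1),
$$

where $C=E[\tilde\ell_0\dot\pi_0^\top/\pi_0]=E[w\tilde\ell_0s^\top]$. The limit is normal with variance $\Gamma(\tilde\ell_0)-CI_\alpha^{-1}C^\top$, which is the formula of [2, §6].
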